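\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\overlap}{\mathsf{overlap}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\piML}{\widehat{\pi}_{\sf ML}}
\newcommand{\sML}{\sigma_{\sf ML}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\title{A First-Moment Proof of the Sharp Reconstruction Thresholds\\
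of Random Graph Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the recovery of a hidden vertex correspondence from two
correlated random graphs. Wu, Xu and Yu showed that the Gaussian model and the
dense \ER\ model undergo an all-or-nothing transition: above a sharp threshold
the maximum likelihood estimator matches almost every vertex (every vertex, in
the Gaussian model), and below it no estimator matches a positive fraction. We
give a short, self-contained proof of this result. Both sides of the
transition, in both models, come from one first-moment bound on the total
likelihood of the permutations with a given overlap. The exponent in this bound
is convex in the overlap, so it is largest at overlap $0$ or $1$. The proof
uses the inequalities of Markov, Chernoff and Cauchy--Schwarz. It needs no
detection lower bound, I-MMSE formula or area theorem. Two appendices give short
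proofs of the companion results on sparse graphs and on exact recovery.
\end{abstract}

\tableofcontents

\section{Introduction}

In graph matching one observes two correlated graphs and tries to tell which
vertex of the first corresponds to which vertex of the second. For the two
standard random models, the correlation needed for this task was determined by
Wu, Xu and Yu~\cite{WXY22}, following earlier work on exact recovery
\cite{PG11,CK16,CK17,Gan22}. Their thresholds have a simple form, but the proof
is long and relies on a separate paper on hypothesis testing~\cite{WXY23}. Our
aim is to give a direct proof.

The model is as follows. An \emph{edge} is a two-element subset $e=\{i,j\}$ of
$[n]$. A permutation $\sigma$ of $[n]$ acts on edges by
$\sigma(e)=\{\sigma(i),\sigma(j)\}$, and on vectors indexed by edges by
$A^\sigma_e=A_{\sigma(e)}$. Let $\pi$ be a uniform permutation of $[n]$. We
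observe vectors $A$ and $B$ such that, given $\pi$, the pairs $(A^\pi_e,B_e)$ are
independent with a common law $P=P_n$ of one of two kinds.
\begin{itemize}
\item (Gaussian model) $P$ is the standard bivariate normal law with correlation
$\rho\in(0,1)$.\footnote{If $\rho=1$, then $B=A^\pi$ has distinct entries, and
for $n\ge3$ the only maximizer in \eqref{eq:ML} is $\pi$.}
\item (\ER\ model) An edge belongs to a parent graph with probability $p$, and
each of the two observed graphs keeps it independently with probability $s$.
Both marginals of $P$ are $\Bern(q)$ with $q=ps\in(0,1)$, and $P$ has masses
\[
p_{11}=ps^2,\qquad p_{10}=p_{01}=ps(1-s),\qquad p_{00}=1-2ps+ps^2 .
\]
\end{itemize}
Write $\overlap(\pi,\pi')$ for the fraction of $i\in[n]$ with $\pi(i)=\pi'(i)$.
An event holds \emph{with high probability} if its probability tends to $1$ as
$n\to\infty$.

\begin{definition}
An estimator $\hpi=\hpi(A,B)$ achieves \emph{exact} recovery if $\hpi=\pi$ with
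high probability. It achieves \emph{almost exact} (resp.\ \emph{partial})
recovery if, for every (resp.\ some) constant $\delta\in(0,1)$, we have
$\overlap(\pi,\hpi)\ge\delta$ with high probability.
\end{definition}

\subsection{Main results}

Fix any constant $\epsilon>0$. The maximum likelihood estimator (MLE) is any
\begin{equation}\label{eq:ML}
\piML\in\arg\max_{\pi'}\,\langle A^{\pi'},B\rangle .
\end{equation}
The all-or-nothing theorem of \cite{WXY22} consists of the next two statements.
We prove them in Sections~\ref{sec:negative} and~\ref{sec:positive}.

\begin{theorem}[Gaussian model]\label{thm:gauss}
If $n\rho^2\ge(4+\epsilon)\log n$, then $\piML$ achieves exact recovery.
If $n\rho^2\le(4-\epsilon)\log n$, then $\overlap(\pi,\hpi)\to0$ in probability
for every estimator $\hpi$.
\end{theorem}

\begin{theorem}[\ER\ model, dense regime]\label{thm:dense}
Let $p=n^{-o(1)}$ be bounded away from $1$. If
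\[
nps^2\Big(\log\frac1p-1+p\Big)\ge(2+\epsilon)\log n,
\]
then $\piML$ achieves almost exact recovery. If the left side is at most
$(2-\epsilon)\log n$, then $\overlap(\pi,\hpi)\to0$ in probability for every
estimator $\hpi$.
\end{theorem}

There are two further theorems in \cite{WXY22}. They are not needed for the
results above, and we prove them in Appendices~\ref{app:sparse}
and~\ref{app:exact}. The negative part of the first is stated in \cite{WXY22}
under the extra hypothesis $np=\omega(\log^2n)$, which we do not need.

\begin{theorem}[\ER\ model, sparse regime]\label{thm:sparse}
Let $p=n^{-\Omega(1)}$. If
\begin{equation}\label{eq:sparse}
nps^2\ge(2+\epsilon)\max\Big\{\frac{\log n}{\log(1/p)},\,2\Big\},
\end{equation}
then $\piML$ achieves partial recovery, and if $nps^2\to\infty$ it achieves
almost exact recovery. If $nps^2\le1-\epsilon$, then $\overlap(\pi,\hpi)\to0$ in
probability for every estimator $\hpi$.
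\end{theorem}

\begin{theorem}[\ER\ model, exact recovery]\label{thm:exact}
Let $D=(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}})^2$.
If $nD\ge(1+\epsilon)\log n$, then $\piML$ achieves exact recovery.
If $nD\le(1-\epsilon)\log n$, then $\prob{\hpi=\pi}\to0$ for every estimator
$\hpi$.
\end{theorem}

\subsection{Comparisons to prior work}

\paragraph*{Earlier proofs}
The negative parts of Theorems~\ref{thm:gauss} and~\ref{thm:dense} are proved in
\cite{WXY22} in four steps. A truncated second moment bound is imported from
\cite{WXY23}. It is turned into an estimate of the mutual information
$I(\pi;A,B)$. The I-MMSE formula, or an area theorem in the \ER\ case, then
gives the mean-squared error of $A^\pi$ along an interpolation. Finally, a
concentration argument passes from this error to the overlap. The positive parts
have a separate proof, which computes moment generating functions of edge orbits
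exactly and tunes a Chernoff parameter in several ranges of $(p,s)$ and $\rho$.
Proposition~\ref{prop:profile} below replaces both arguments.

The closest later proof is that of Vassaux and Massouli\'e~\cite{VM25}. They
study the posterior directly and find the Gaussian threshold for any fixed
number of graphs, by estimating first the annealed and then the quenched free
energy, working with Gaussian quadratic forms. Ding and Du~\cite{DD23} also work
with the posterior, and find the sharp constant in the sparse regime. For the
negative part of Theorem~\ref{thm:dense} we know of no earlier proof that avoids
the area theorem. The recent extension by Ameen and Hajek~\cite{AH26} to unequal
subsampling probabilities also adapts that method.

\paragraph*{Sources of the ingredients}
The idea of setting apart the edges between correctly matched vertices comes from
\cite{WXY23,WXY22}. Wee, Yang, Fan and Mao~\cite{WYFM26} likewise split the
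posterior mass at a given overlap into a fixed-point part and a derangement
part, for geometric planted matchings. Our lower bound on the normalizing
constant of the posterior is the planting trick of \cite{AC08}, which was used
for all-or-nothing transitions in \cite{MNSSZ23}. Comparing an estimator with a
posterior sample is a standard device. Condition (R2) below resembles the
R\'enyi stability assumed by Hou and Liu~\cite{HL26} for planted weighted
subgraphs. Lemma~\ref{lem:cs} is a case of Finner's inequality~\cite{Fin92}, and
it plays the role of the comparison between long cycles and $2$-cycles in
\cite{CK17,CMK18,WXY22}. Proposition~\ref{prop:exact} is the known union bound
for exact recovery \cite{CK16,WXY22}. All of these facts are proved below where
they are used. Our contribution is to show that, combined in this way, one crude
first moment gives both sides of the transition in both models.

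\subsection{Proof techniques}

\subsubsection{Likelihood ratios and fixed points}

Let $\mu$ be the common marginal of $P$, let $Q=\mu\otimes\mu$, and let
$\ell=dP/dQ$. The function $\ell(x,y)$ is symmetric and has $\mu$-integral $1$ in
each variable. We write $\|\cdot\|$ for the norm of $L^2(Q)$. With
$(X,Y)\sim P$, put
\[
\xi=\log\ell(X,Y),\qquad I=\E\xi,\qquad
\kappa=\|\ell-1\|^2=\E\,\ell(X,Y)-1,\qquad \gamma=\frac{nI}{2\log n}.
\]
Thus $I$ is the mutual information carried by one edge. As observed in
\cite{WXY22}, the thresholds in Theorems~\ref{thm:gauss} and~\ref{thm:dense}
both read $\gamma=1$.

Set $(X_e,Y_e)=(A^\pi_e,B_e)$; these pairs are i.i.d.\ with law $P$. Let $\calQ$
be the law under which all entries of $A$ and $B$ are i.i.d.\ with law $\mu$. The
likelihood of the candidate $\pi\circ\sigma$, relative to $\calQ$, is
\[
L_\sigma=\prod_e\ell(X_{\sigma(e)},Y_e).
\]
This candidate agrees with $\pi$ exactly on the set $\Fix(\sigma)$ of fixed
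points of $\sigma$. Let
\[
Z_j=\sum_{\sigma:\,|\Fix(\sigma)|=j}L_\sigma,\qquad Z=\sum_{j=0}^nZ_j .
\]
Then $Z_j/Z$ is the posterior mass of the permutations whose overlap with $\pi$
is $j/n$.

The permutation $\sML=\pi^{-1}\circ\piML$ satisfies
\begin{equation}\label{eq:beats}
L_{\sML}\ge L_{\id}.
\end{equation}
Indeed, $\log\ell(x,y)$ has the form $f(x)+f(y)+cxy$ with $c\ge0$, unless $s=1$.
If $s=1$, then \eqref{eq:ML} forces $A^{\piML}=B=A^\pi$, and \eqref{eq:beats} is
an equality.

\subsubsection{One bound for the negative and the positive results}

Consider the permutations with $xn$ fixed points. There are about $n^{(1-x)n}$ of
them. The edges between fixed points contribute about
$e^{x^2n^2I/2}=n^{\gamma x^2n}$ to $L_\sigma$. This factor depends only on the
set $\Fix(\sigma)$, so it can be controlled uniformly. The other edges contribute
a factor whose mean is at most $e^n$, which is negligible on this scale. Hence
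$Z_{xn}$ is at most about $n^{\varphi(x)n}$, where
\[
\varphi(x)=1-x+\gamma x^2 .
\]
The function $\varphi$ is convex, and each of its endpoint values comes with an
easy lower bound. The sum $Z$ is at least about $n!\approx n^{\varphi(0)n}$, and
$L_\id$ is about $n^{\varphi(1)n}$. So the posterior sits at overlap $0$ when
$\gamma<1$, and at overlap $1$ when $\gamma>1$.

A first moment under the planted law is a second moment under $\calQ$, so our
bound is a coarse relative of the computation in \cite{WXY23}. There the
truncated moment is shown to be $1+o(1)$. Here we may lose a factor
$e^{o(n\log n)}$, and so no count of short cycles is needed.

\section{Impossibility of Partial Recovery}\label{sec:negative}

The argument uses two properties of the edge distribution.

\begin{definition}
We call $P=P_n$ \emph{regular} if
\begin{itemize}
\item[(R1)] $\kappa\le n^{-1/2}$ for all large $n$;
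\item[(R2)] $\log\E e^{\pm t(\xi-I)}=o(tI)$ for some $t=t_n>0$ with
$t\log n\to\infty$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:profile}
Let $P$ be regular, let $\Gamma=\max\{1,\gamma\}$, and fix $\eta>0$. With high
probability,
\[
Z\ge n^{(1-\eta)n},\qquad L_\id\ge n^{(\gamma-\eta\Gamma)n},\qquad
Z_j\le n^{(\varphi(j/n)+\eta\Gamma)n}\quad\text{for all }0\le j\le n .
\]
\end{proposition}

Both models are regular below and around their thresholds.

\begin{proposition}\label{prop:regular}
The law $P$ is regular in each of the following cases.
\begin{itemize}
\item The Gaussian model with $n\rho^2=O(\log n)$. Here $I=(1+o(1))\rho^2/2$.
\item The \ER\ model with $p=n^{-o(1)}$ bounded away from $1$ and
$nps^2=O(\log n)$. Here $I=(1+o(1))\,ps^2(\log\frac1p-1+p)$.
\end{itemize}
\end{proposition}

We first deduce the negative results, and then prove the two propositions.

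\begin{proof}[Proof of the negative parts of Theorems~\ref{thm:gauss}
and~\ref{thm:dense}]
By Proposition~\ref{prop:regular}, $P$ is regular and $\gamma\le1-c$ for some
constant $c>0$ and all large $n$. Fix $\delta>0$. For $\delta\le x\le1$ we have
$\varphi(x)\le1-(1-\gamma)x\le1-c\delta$. Proposition~\ref{prop:profile} with
$\eta=c\delta/3$ shows that, with high probability,
\[
\sum_{j\ge\delta n}\frac{Z_j}{Z}\le(n+1)\,n^{-c\delta n/3}=o(1).
\]
Let $\pi'$ be drawn from the posterior, independently of $\pi$ given $(A,B)$. The
left side is the conditional probability that $\overlap(\pi,\pi')\ge\delta$,
given $(A,B,\pi)$. Since $\delta$ is arbitrary, $\E\,\overlap(\pi,\pi')\to0$.

Now take any estimator $\hpi$, and let $w_i=\prob{\pi(i)=\hpi(i)\mid A,B}$. Given
$(A,B)$, the event $\pi(i)=\pi'(i)=\hpi(i)$ has probability $w_i^2$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:replica}
\big(\E\,\overlap(\pi,\hpi)\big)^2=\Big(\frac1n\sum_i\E w_i\Big)^2
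\le\frac1n\sum_i\E w_i^2\le\E\,\overlap(\pi,\pi')\to0 .
\end{equation}
Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:profile}}\label{sec:pf-profile}

Let $M(\sigma)=\{e:\sigma(e)\ne e\}$ be the set of edges moved by $\sigma$. The
next lemma handles all the dependence among these edges.

\begin{lemma}\label{lem:cs}
Let $g\ge0$ be measurable and put $K(x,x')=\E[g(x,x',Y)\mid X=x]$. For every
$\sigma$,
\[
\E\prod_{e\in M(\sigma)}g(X_e,X_{\sigma(e)},Y_e)\le\|K\|^{|M(\sigma)|}.
\]
\end{lemma}

\begin{proof}
Write $(K*K')(x,z)=\int K(x,y)K'(y,z)\,\mu(dy)$. Cauchy--Schwarz gives
\begin{equation}\label{eq:conv}
\|K*K'\|\le\|K\|\,\|K'\|.
\end{equation}
Averaging over the $Y_e$ first turns the expectation into
$\E\prod_{e\in M(\sigma)}K(X_e,X_{\sigma(e)})$. This factorizes over the cycles
of $\sigma$ on $M(\sigma)$. Each cycle has length $r\ge2$ and contributes
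\[
\iint K^{*(r-1)}(x,z)\,K(z,x)\,\mu(dx)\mu(dz)\le\|K^{*(r-1)}\|\,\|K\|\le\|K\|^r.
\qedhere
\]
\end{proof}

We now prove the proposition. The ratio $Z/n!$ is the density of the law of
$(A,B)$ with respect to $\calQ$. Integrating it over the set where it is at most
$1/n$ gives $\prob{Z/n!\le1/n}\le1/n$. Since $n!/n=n^{(1-o(1))n}$, this proves
the bound on $Z$.

For the other two bounds, define for each $F\subset[n]$
\[
U_F=\prod_{e\subset F}\ell(X_e,Y_e),\qquad
W_F=\sum_{\sigma:\,\Fix(\sigma)=F}\ \prod_{e\not\subset F}\ell(X_{\sigma(e)},Y_e).
\]
Then $L_\id=U_{[n]}$ and $Z_j=\sum_{|F|=j}U_FW_F$.

\paragraph*{Edges inside $F$}
The variable $\log U_F$ is a sum of $\binom{|F|}2$ independent copies of $\xi$.
Since $n^2I\le2\Gamma n\log n$, the Chernoff bound with the parameter $t$ of (R2)
shows that
\begin{equation}\label{eq:U}
\Big|\log U_F-\binom{|F|}2I\Big|\le\frac\eta2\,\Gamma n\log n
\end{equation}
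fails with probability at most
$2\exp\big(o(tn^2I)-\tfrac\eta2\,t\,\Gamma n\log n\big)=e^{-\omega(n)}$. So with
high probability \eqref{eq:U} holds for all $2^n$ sets $F$. Taking $F=[n]$ gives
the bound on $L_\id$, because $\binom n2I=(1-\frac1n)\gamma n\log n$.

\paragraph*{The remaining edges}
Let $\Fix(\sigma)=F$. An edge $e\not\subset F$ lies in $M(\sigma)$ unless $\sigma$
swaps its endpoints. There are at most $n/2$ swapped edges. Each gives a factor
$\ell(X_e,Y_e)$ that has mean $1+\kappa$ and is independent of all other factors.
For the moved edges, apply Lemma~\ref{lem:cs} with $g(x,x',y)=\ell(x',y)$. Then
\[
K=\ell*\ell=1+(\ell-1)*(\ell-1).
\]
The last term has mean zero under $Q$, so $\|K\|^2\le1+\kappa^2$ by
\eqref{eq:conv}. By (R1),
\[
\E\prod_{e\not\subset F}\ell(X_{\sigma(e)},Y_e)
\le(1+\kappa)^{n/2}(1+\kappa^2)^{n^2/4}\le e^n .
\]
Hence $\E W_F\le n^{n-|F|}e^n$. By Markov's inequality, with probability at least
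$1-(2/e)^n$,
\begin{equation}\label{eq:W}
W_F\le n^{n-|F|}e^{2n}\qquad\text{for all }F .
\end{equation}

Finally, let $x=j/n$, so that $\binom j2I\le\gamma x^2n\log n$. When \eqref{eq:U}
and \eqref{eq:W} hold for all $F$ and $n$ is large,
\[
Z_j\le2^n\cdot n^{(\gamma x^2+\eta\Gamma/2)n}\cdot n^{(1-x)n}e^{2n}
\le n^{(\varphi(x)+\eta\Gamma)n}.
\]
This proves Proposition~\ref{prop:profile}.\qed

\subsection{Proof of Proposition~\ref{prop:regular}}

\paragraph*{Gaussian model}
The variables $G_\pm=(X\pm Y)/\sqrt{2(1\pm\rho)}$ are independent standard
normals, and
\[
\xi=-\tfrac12\log(1-\rho^2)+\tfrac\rho2\,(G_+^2-G_-^2).
\]
So $I=-\frac12\log(1-\rho^2)=(1+o(1))\rho^2/2$, and
$\log\E e^{\pm t(\xi-I)}=-\frac12\log(1-t^2\rho^2)$ for $0\le t\le1$. At $t=1$
this gives $\kappa=\rho^2/(1-\rho^2)$, which proves (R1). At $t=(\log n)^{-1/2}$
it equals $(1+o(1))t^2I$, which proves (R2).

\paragraph*{\ER\ model}
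We first note that
\begin{equation}\label{eq:bounded}
\text{(R2) holds if $|\xi|\le b$ a.s.\ and $\E\xi^2=O(bI)$ for some
$b=o(\log n)$.}
\end{equation}
Indeed, take $t=(b\log n)^{-1/2}$, so that $t\log n\to\infty$ and $tb\to0$. Since
$e^z\le1+z+z^2$ for $|z|\le1$, we get
$0\le\log\E e^{\pm t(\xi-I)}\le t^2\,\E\xi^2=o(tI)$.

For all $p$ and $s$, each mass of $P$ differs from the corresponding mass of $Q$
by $\pm ps^2(1-p)$. Therefore
\begin{equation}\label{eq:kappa}
\kappa=\Big(\frac{ps^2(1-p)}{q(1-q)}\Big)^2\le s^2 .
\end{equation}
The hypotheses give $s^2\le n^{-1+o(1)}$, which proves (R1). Since $s\to0$, the
law of $\xi$ is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
(X,Y) & (1,1) & (1,0)\text{ or }(0,1) & (0,0)\\ \hline
\text{probability} & ps^2 & (2+o(1))\,ps & 1-o(1)\\
\xi & \log(1/p) & -(1+o(1))\,s(1-p) & (1+o(1))\,ps^2(1-p)
\end{array}
\]
Put $b=\log(1/p)$, which is $o(\log n)$ and bounded away from $0$. The table
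gives $|\xi|\le b$ for large $n$, and
\[
I=ps^2\,(b-1+p+o(1)),\qquad \E\xi^2=O(ps^2b^2).
\]
As $p$ is bounded away from $1$, we have $b-1+p=\Theta(b)$. This yields the
formula for $I$ and the bound $\E\xi^2=O(bI)$. Now (R2) follows from
\eqref{eq:bounded}.\qed

\section{Possibility of Almost Exact and Exact Recovery}\label{sec:positive}

Above the threshold, Proposition~\ref{prop:profile} gives almost exact recovery.

\begin{proposition}\label{prop:almost}
If $P$ is regular and $\gamma\ge1+c$ for a constant $c>0$, then $\piML$ achieves
almost exact recovery.
\end{proposition}

\begin{proof}
Fix $\delta>0$. For $0\le x\le1-\delta$,
\[
\gamma-\varphi(x)=(1-x)\big(\gamma(1+x)-1\big)\ge\delta(\gamma-1)
\ge\frac{c\delta}{1+c}\,\Gamma .
\]
Apply Proposition~\ref{prop:profile} with $\eta=\frac{c\delta}{3(1+c)}$. With
high probability, $Z_j<L_\id$ for all $j\le(1-\delta)n$. By \eqref{eq:beats},
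$\sML$ then has more than $(1-\delta)n$ fixed points.
\end{proof}

It remains to remove the last $o(n)$ errors in the Gaussian model, and to treat
correlations too strong for Proposition~\ref{prop:regular}. One union bound does
both. Let
\[
D=\begin{cases}
\rho^2/4 & \text{in the Gaussian model},\\
(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}})^2 & \text{in the \ER\ model}.
\end{cases}
\]
In the \ER\ model, $p_{00}p_{11}-p_{01}p_{10}=ps^2(1-p)$, and both products are at
most $ps^2$. Hence
\begin{equation}\label{eq:D}
D=\Big(\frac{ps^2(1-p)}{\sqrt{p_{00}p_{11}}+\sqrt{p_{01}p_{10}}}\Big)^2
\ge\frac{ps^2(1-p)^2}{4}.
\end{equation}

\begin{proposition}\label{prop:exact}
In both models, $\piML$ achieves exact recovery under either of these conditions:
\begin{itemize}
\item[(a)] $nD\ge3\log n$;
\item[(b)] $nD\ge(1+c)\log n$ for a constant $c>0$, and $\piML$ achieves almost
exact recovery.
\end{itemize}
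\end{proposition}

Whenever we split into cases below, we may assume, by passing to subsequences,
that the same case holds for all $n$.

\begin{proof}[Proof of the positive parts of Theorems~\ref{thm:gauss}
and~\ref{thm:dense}]
If $nD\ge3\log n$, apply Proposition~\ref{prop:exact}(a). Otherwise
$n\rho^2=O(\log n)$ in the Gaussian model, and $nps^2=O(\log n)$ in the \ER\
model by \eqref{eq:D}. By Proposition~\ref{prop:regular}, $P$ is regular and
$\gamma\ge1+\epsilon/5$ for large $n$. Proposition~\ref{prop:almost} gives almost
exact recovery. In the Gaussian model $nD\ge(1+\epsilon/4)\log n$, so
Proposition~\ref{prop:exact}(b) gives exact recovery.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}}

Apply Lemma~\ref{lem:cs} with $g(x,x',y)=\sqrt{\ell(x',y)/\ell(x,y)}$, taken to be
$0$ where $\ell(x,y)=0$. Then
\[
K(x,x')=\int\sqrt{\ell(x,y)\,\ell(x',y)}\,\mu(dy)
\]
is the Bhattacharyya coefficient between the laws of $Y$ given $X=x$ and given
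$X=x'$.
\begin{itemize}
\item In the Gaussian model these laws are $\calN(\rho x,1-\rho^2)$ and
$\calN(\rho x',1-\rho^2)$, so
$K(x,x')=\exp\big(-\frac{\rho^2(x-x')^2}{8(1-\rho^2)}\big)$. Under $Q$ we have
$x-x'\sim\calN(0,2)$. Hence $\|K\|^2=\sqrt{1-\rho^2}\le e^{-2D}$.
\item In the \ER\ model, $K(0,0)=K(1,1)=1$ and
\[
q(1-q)K(0,1)^2=(\sqrt{p_{00}p_{10}}+\sqrt{p_{01}p_{11}})^2=q(1-q)-D,
\]
as one sees by expanding $q(1-q)=(p_{10}+p_{11})(p_{00}+p_{01})$. Hence
$\|K\|^2=1-2D\le e^{-2D}$.
\end{itemize}
In both models, therefore,
\[
\prob{L_\sigma\ge L_\id}\le\E\sqrt{L_\sigma/L_\id}\le e^{-D|M(\sigma)|}.
\]

At most $n^k$ permutations move exactly $k$ vertices. For each of them,
\[
|M(\sigma)|\ge k(n-2)/2\qquad\text{and}\qquad|M(\sigma)|\ge k(n-k).
\]
Indeed, if $\sigma(i)\ne i$, then every edge at $i$ other than $\{i,\sigma(i)\}$
is moved. Under (a), \eqref{eq:beats} and the first inequality give
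\[
\prob{\piML\ne\pi}\le\sum_{k\ge2}n^ke^{-Dk(n-2)/2}
\le\sum_{k\ge2}n^{-k(1/2-3/n)}\to0 .
\]
Under (b), choose $\delta>0$ with $(1+c)(1-\delta)=1+c/2$. With high probability
$\sML$ moves at most $\delta n$ vertices. The second inequality then gives
\[
\prob{\piML\ne\pi}\le o(1)+\sum_{2\le k\le\delta n}n^ke^{-Dk(n-k)}
\le o(1)+\sum_{k\ge2}n^{-ck/2}\to0 .
\]
This proves Proposition~\ref{prop:exact} and completes the proof of
Theorems~\ref{thm:gauss} and~\ref{thm:dense}.\qed

\appendix

\section{Sparse Graphs: Proof of Theorem~\ref{thm:sparse}}\label{app:sparse}

Throughout this appendix, $\lambda=nps^2$.

\subsection{Possibility of partial and almost exact recovery}

As in \cite{WXY22}, we bound the scores of the truth and of a competitor
separately. Condition \eqref{eq:sparse} holds for large $n$ if
$\lambda\to\infty$, so we assume it in both cases. By
Proposition~\ref{prop:exact}(a) and \eqref{eq:D}, we may also assume
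$\lambda=O(\log n)$. Put $u=\min\{1/p,\sqrt{n/\lambda}\}$. Then $u\to\infty$ and
$\lambda\log u\ge(2+\epsilon-o(1))\log n$. Fix a constant $a<1/2$ with
$a(2+\epsilon)>1$.

For $\sigma$ with $\Fix(\sigma)=F$ and $|F|=n-k$, let
\[
S_\sigma=\sum_{e\not\subset F}X_{\sigma(e)}Y_e,\qquad
T_F=\sum_{e\not\subset F}X_eY_e .
\]
If $\sigma=\sML$, then $S_\sigma\ge T_F$. So it suffices to show that, with high
probability, $S_\sigma<a\lambda k<T_F$ for all $\sigma$ with $k\ge\alpha n$. We
need this for some constant $\alpha\in(0,1)$ in general, and for every such
constant when $\lambda\to\infty$.

The variable $T_F$ is binomial with mean at least $(1-\frac1n)\lambda k/2$. Thus
$\prob{T_F\le a\lambda k}\le e^{-c\lambda k}$ for large $n$, where $c>0$ depends
only on $a$. If $\lambda\to\infty$, a union bound over at most $2^n$ sets $F$
works for every $\alpha$. In general, for $\alpha>1/2$ there are at most
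$e^{nh(\alpha)}$ sets $F$ with $k\ge\alpha n$, where $h$ is the binary entropy.
Since $\lambda\ge4$, the union bound works once $\alpha$ is so close to $1$ that
$h(\alpha)<4c\alpha$.

For $S_\sigma$, apply Lemma~\ref{lem:cs} with $g(x,x',y)=(1+u)^{x'y}$. Then
$K(x,x')=1+ux'\,\prob{Y=1\mid X=x}$. The conditional probability is $s$ for $x=1$
and at most $q$ for $x=0$. Using $u\le1/p$ and $u^2\le1/(ps^2)$, we get
\[
\|K\|^2\le1+2uq^2+u^2q^2s^2+u^2q^3\le1+4ps^2 .
\]
Each swapped edge contributes an independent factor of mean $1+ups^2\le2$. So
$\E(1+u)^{S_\sigma}\le2^{n/2}e^{\lambda n}$. For $k\ge\alpha n$, the probability
that some $\sigma$ moving $k$ vertices has $S_\sigma\ge a\lambda k$ is therefore
at most
\[
n^k\,2^{n/2}e^{\lambda n}\,u^{-a\lambda k}=n^k\,u^{-(a-o(1))\lambda k}
=n^{-\Omega(k)}.
\]
Summing over $k$ finishes the proof.\qed

\subsection{Impossibility of partial recovery}

The obstruction is the symmetry of small components, as in \cite{GML21,VM25}. We
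make this symmetry exact by revealing a common subgraph. Define
$\theta,r\in[0,1]$ by
\[
1-\theta=\frac{(1-q)^2}{p_{00}},\qquad 1-r=\frac{p_{00}}{1-q}.
\]
Then $(1-\theta)(1-r)=1-q$ and $(1-\theta)(1-r)^2=p_{00}$. So we can generate the
model as $A^\pi=H\cup A_0$ and $B=H\cup B_0$, where $H\sim\calG(n,\theta)$,
$A_0,B_0\sim\calG(n,r)$ and $\pi$ are all independent. Edges of $H$ lie in both
graphs, so $n\theta\le\lambda\le1-\epsilon$.

Given $(H,B,\pi)$, the graph $A$ is the union of $\pi(H)$ and a $\calG(n,r)$
graph. Its law depends on $\pi$ only through $\pi(H)$. Hence the law of $\pi$
given $(H,A,B)$ is invariant under $\pi\mapsto\pi\circ\tau$, for every
automorphism $\tau$ of $H$. Let $O\subset[n]$ be an orbit of the automorphism
group, and let $i\in O$. Given $(H,A,B)$, the events $\{\pi(j)=\hpi(i)\}$,
$j\in O$, are disjoint and equally likely. So $\hpi(i)$ is correct with
conditional probability at most $1/|O|$. It follows that
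$n\,\E\,\overlap(\pi,\hpi)$ is at most the expected number of orbits.

Fix $m$. The vertices in components of size at most $m$ form at most $C_m$
orbits, where $C_m$ is the number of isomorphism types of rooted graphs on at
most $m$ vertices. By counting paths, the component of a given vertex has mean
size at most $\sum_{j\ge0}(n\theta)^j\le1/\epsilon$. So on average at most
$n/(\epsilon m)$ vertices lie in larger components. Therefore
\[
\E\,\overlap(\pi,\hpi)\le\frac{C_m}n+\frac1{\epsilon m}.
\]
Let $n\to\infty$ and then $m\to\infty$.\qed

\section{Exact Recovery: Proof of Theorem~\ref{thm:exact}}\label{app:exact}

\subsection{Possibility of exact recovery}

Complementing both graphs changes neither $D$ nor the MLE. It gives the model
with parameters $p'=(1-q)^2/p_{00}$ and $s'=p_{00}/(1-q)$, whose edge density is
$1-q$. So, as in \cite{WXY22}, we may assume $q\le1/2$. By
Proposition~\ref{prop:exact}, we may assume $nD<3\log n$, and it suffices to
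prove almost exact recovery. Along subsequences, one of three cases holds.
\begin{itemize}
\item $p=n^{-\Omega(1)}$. Here $nps^2\ge nD\to\infty$, and
Theorem~\ref{thm:sparse} applies.
\item $p=n^{-o(1)}$ is bounded away from $1$. By \eqref{eq:D}, $s\to0$, so
$D=(1+o(1))\,ps^2(1-\sqrt p)^2$. The series for $-2\log\sqrt p$ gives
$\log\frac1p\ge2(1-\sqrt p)+(1-\sqrt p)^2$, that is,
$\log\frac1p-1+p\ge2(1-\sqrt p)^2$. So Theorem~\ref{thm:dense} applies.
\item $p\to1$. Every mass of $Q$ is at least $q^2$, so $|\ell-1|\le(1-p)/p\to0$.
Expanding $I=\int(\ell\log\ell-\ell+1)\,dQ$ and $\E\xi^2=\int\ell\log^2\ell\,dQ$
at $\ell=1$ gives $I\sim\kappa/2$ and $\E\xi^2\sim\kappa$. By \eqref{eq:kappa}
and \eqref{eq:D}, $D\sim\kappa/4$. Thus (R1) holds, (R2) holds by
\eqref{eq:bounded} with $b=1$, and $\gamma\sim nD/\log n\ge1+\epsilon$. So
Proposition~\ref{prop:almost} applies.\qed
\end{itemize}

\subsection{Impossibility of exact recovery}

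We follow the plan of \cite{WXY22}, and find many competing transpositions inside
a small vertex set by a second moment argument. Exponential tilting lets us treat
all parameters at once.

Let $a=2p_{00}p_{11}$ and $b=2p_{01}p_{10}$, so that $(\sqrt a-\sqrt b)^2=2D$. For
the transposition $(ij)$ we have $L_{(ij)}/L_\id=\prod_{v\ne i,j}R_{ijv}$, where
\[
R_{ijv}=\frac{\ell(X_{jv},Y_{iv})\,\ell(X_{iv},Y_{jv})}
{\ell(X_{iv},Y_{iv})\,\ell(X_{jv},Y_{jv})}
=(b/a)^{(X_{iv}-X_{jv})(Y_{iv}-Y_{jv})}
\]
and $0^0=1$. The exponent is $1$ with probability $a$, is $-1$ with probability
$b$, and is $0$ otherwise. So $\E R_{ijv}\le1$, and $\beta:=\E\sqrt{R_{ijv}}=1-2D$.

Fix $T\subset[n]$ with $|T|=\lfloor n/\log^2n\rfloor$, and let $m=n-|T|$. For
distinct $i,j\in T$, put
\[
R_{ij}=\prod_{v\notin T}R_{ijv},\qquad
R'_{ij}=\prod_{v\in T\setminus\{i,j\}}R_{ijv}.
\]
Let $N$ count the pairs $\{i,j\}\subset T$ with $R_{ij}\ge1$. We first show that
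$N\to\infty$ in probability.

\paragraph*{First moment}
Tilt the law by the density $\sqrt{R_{ij}}/\beta^m$. The variables
$\log R_{ijv}$, $v\notin T$, remain independent. Each now takes the two values
$\pm\log(a/b)$ with probability $\sqrt{ab}/\beta$ apiece, and is $0$ otherwise
(always, if $b=0$). The inequality $|\log(x/y)|\le|x-y|/\sqrt{xy}$ at
$(x,y)=(\sqrt a,\sqrt b)$ gives $\sqrt{ab}\log^2(a/b)\le8D$. So under the tilted
law, $\log R_{ij}$ is symmetric with variance $O(\log n)$. By Chebyshev's
inequality, it lies in $[0,C\sqrt{\log n}]$ with tilted probability at least
$1/4$, for some constant $C$. Undoing the tilt,
\[
\prob{R_{ij}\ge1}\ge\tfrac14\,\beta^m e^{-C\sqrt{\log n}/2},
\qquad\text{so}\qquad \E N\ge n^{2-o(1)}e^{-2Dm}.
\]

\paragraph*{Second moment}
Disjoint pairs give independent variables $R_{ij}$. For pairs that share a
vertex, let
\[
f(x,y)=\E\big[\sqrt{R_{ijv}}\mid X_{iv}=x,\,Y_{iv}=y\big]
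=1\pm\sqrt{D\,p_{1-x,1-y}/p_{xy}} .
\]
The formula holds because $R_{ijv}=1$ unless $(X_{jv},Y_{jv})=(1-x,1-y)$. Under
$P$ we have $\E f=\beta$ and $\E(f-1)^2\le D$. Hence, for $j\ne j'$,
\[
\E\sqrt{R_{ijv}R_{ij'v}}=\E f^2\le2\beta-1+D=1-3D,
\]
and so $\prob{R_{ij}\ge1,\,R_{ij'}\ge1}\le e^{-3Dm}$. Since
$e^{Dm}\le n^{1-\epsilon}$, we have $\E N\to\infty$ and
\[
\frac{\Var N}{(\E N)^2}\le\frac1{\E N}+\frac{n^3e^{-3Dm}}{(\E N)^2}
\le o(1)+n^{-1+o(1)}e^{Dm}\to0 .
\]
Thus $N\to\infty$ in probability.

\paragraph*{Conclusion}
The family $(R'_{ij})$ is independent of the family $(R_{ij})$. Since
$D|T|\to0$, we have $\E\big(\sqrt{R'_{ij}}-1\big)^2\le2-2\beta^{|T|}\to0$. By
Markov's inequality, conditionally on $(R_{ij})$, with high probability at least
half of the pairs counted by $N$ have $R'_{ij}\ge1/2$. On this event
$Z/L_\id\ge N/4$. Let $\pi'$ be a posterior sample. Arguing as in
\eqref{eq:replica}, every estimator satisfies
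\[
\prob{\hpi=\pi}^2\le\prob{\pi'=\pi}=\E[L_\id/Z]\to0 .
\]
This proves Theorem~\ref{thm:exact}.\qed

\end{document}
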